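\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{none}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sp}{\mathrm{Sp}}
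\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\DMeff}{\mathrm{DM}^{\mathrm{eff}}}

\begin{document}
\title{Universal zero-cycles and the motivic dimension of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a very general principally polarized complex abelian variety of dimension $g\geq 9$.
We prove that the generic point of $A$ is not the sum of a zero-cycle supported on a proper closed subset defined over $\bC$.
Hence a smooth projective variety with Albanese variety $A$ can have a universal zero-cycle only if its Albanese morphism is surjective.
We deduce that with integral coefficients the internal hom from $\bZ(1)$ satisfies no dimension bound in Voevodsky's category of effective Nisnevich motives, even on motives of surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Colliot-Th\'el\`ene \cite{CT} and Voisin \cite{Voi1} studied whether the Albanese map on zero-cycles of a smooth projective complex variety $X$ stays surjective over every extension of $\bC$.
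This holds precisely when $X$ has a \emph{universal zero-cycle}, i.e., a family of zero-cycles on $X$ parametrized by $\Alb(X)$ that induces the identity of $\Alb(X)$.
Curves and abelian varieties have one.
Voisin \cite{Voi1} found the first varieties that do not, and Alexandrou \cite{Ale} found such a surface with representable $\CH_0$.

Part of this problem depends only on the abelian variety.
For an abelian variety $A$ of dimension $g$, let $\delta(A)$ be the least dimension of a closed subset $Z\subset A$ such that the generic point in $A(\bC(A))$ is the sum of a zero-cycle on $Z_{\bC(A)}$.
We have $\delta(A)\leq g$, and if $X$ has a universal zero-cycle, then $\delta(\Alb(X))\leq \dim X$.
With rational coefficients, or in the \'etale topology, a curve always suffices.
This is why abelian varieties are $1$-motivic in \cite{ABV} and \cite{BVK}.
Integrally, $\delta(A)\leq 1$ holds if and only if $A$ is a direct factor of a product of Jacobians.
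Engel, de Gaay Fortman, and Schreieder \cite{EGFS} disproved the integral Hodge conjecture for a very general principally polarized $A$ with $g\geq 4$, and together with a theorem of Beckmann and de Gaay Fortman \cite{BGF} this gives $\delta(A)\geq 2$.
We know of no better lower bound in the literature.
In particular, these results leave open whether varieties of some fixed dimension suffice for all $A$.

We show that they do not, and that the trivial upper bound is attained.

\begin{thm}[Theorem \ref{main}, Corollary \ref{universal}]
Let $A$ be a very general principally polarized abelian variety of dimension $g\geq 9$.
Then
\[
\delta(A)=g.
\]
Consequently, if a smooth projective variety $X$ with $\Alb(X)\simeq A$ has a universal zero-cycle, then $X\to \Alb(X)$ is surjective.
\end{thm}

For example, no smooth ample divisor in $A$ has a universal zero-cycle.
This includes the theta divisor.
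For $4\leq g\leq 8$ we prove only $\delta(A)\geq g-2$, and we do not know the exact value.

The theorem also settles the integral form of a problem on the dimension filtration $d_{\leq n}\DMeff$ of effective motives.
Voevodsky conjectured that $\uHom(\bZ(1),-)$ sends $d_{\leq n}$ into $d_{\leq n-1}$ with rational coefficients, see \cite{Ayo}.
With integral coefficients in the Nisnevich topology, no function of $n$ can take the place of $n-1$.

\begin{thm}[Theorem \ref{motivic}]
For every integer $n$, there exists a smooth projective complex surface $S$ such that
\[
\uHom(\bZ(1),M(S))\notin d_{\leq n}\DMeff.
\]
\end{thm}

Our obstruction is at the prime $2$, so it says nothing about the rational conjecture.
We also obtain a necessary condition that needs no genericity: if $X$ has dimension $n$ and a universal zero-cycle, then the integral Hodge conjecture for one-cycles on $\Alb(X)$ holds after inverting $(2n)!$, see Theorem \ref{largeprimes}.

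\begin{none}
\emph{Outline of the proof.}
A self-correspondence of a very general $A$ acts on the primitive cohomology of degree $j$ by an integer $a_j$.
Our main technical result (Theorem \ref{congruence}) is the congruence
\begin{equation}
\label{intro}
a_1\equiv a_2\equiv \cdots \equiv a_g \pmod 2
\end{equation}
for $g\geq 9$.
If $\delta(A)<g$, then some correspondence has $a_1=1$ and $a_g=0$, which contradicts \eqref{intro}.

Section 2 contains the linear algebra.
In Section 3, we prove $a_1\equiv a_2$.
If this fails, then a Chern class of the Fourier--Mukai transform of the correspondence gives a one-cycle that cannot exist by \cite{EGFS} and \cite{BGF}.
The use of Chern classes of such transforms to produce divided powers goes back to Mattuck \cite{Mat} and Mukai \cite{Muk}.
The role of the divided powers of the Poincar\'e class comes from \cite{BGF}, and Voisin \cite{Voi2} related universal cycles to integral K\"unneth projectors.

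In Section 4, we specialize $A$ to a product with elliptic curves having an endomorphism of trace $-1$.
This carries the congruence to higher degrees, as far as $a_{g-2}$.
We reach the last two degrees by applying the same argument to non-primitive classes and to the square of the correspondence.
Sections 5 and 6 contain the applications.
\end{none}

\begin{none}
\emph{Notation and conventions.}
\begin{enumerate}
\item[(1)] Varieties are defined over $\bC$, and $H^*(X)$ is singular cohomology with integral coefficients.
A class is \emph{algebraic} if it is the class of a cycle with integral coefficients.
\item[(2)] A \emph{correspondence} on an abelian variety $A$ of dimension $g$ is a $g$-dimensional cycle $\Gamma$ on $A\times A$.
It acts on $H^*(A)$ by $\Gamma^*x:=\pr_{1*}([\Gamma]\cup \pr_2^*x)$.
Graded endomorphisms of $H^*(A)$ correspond in this way to classes in $H^{2g}(A\times A)$, so it makes sense to call them algebraic.
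\item[(3)] $A^\vee$ is the dual abelian variety, $\cP$ is the Poincar\'e bundle on $A\times A^\vee$, and $P:=c_1(\cP)$.
A class in $H^i(A)\otimes H^j(A^\vee)$ has \emph{bidegree} $(i,j)$.
\item[(4)] \emph{Very general} means outside a countable union of proper closed subvarieties of the moduli space.
\item[(5)] All congruences are modulo $2$.
\end{enumerate}
\end{none}

\section{Symplectic endomorphisms of exterior algebras}

This section describes the endomorphisms that a correspondence on a very general abelian variety can induce.

\begin{none}
Let $H_g$ be the lattice with basis $e_1,f_1,\ldots,e_g,f_g$, and set $\theta:=\sum_i e_i\wedge f_i$.
The group $\Sp_{2g}(\bZ)$ is the stabilizer of $\theta$.
For a principally polarized abelian variety $A$ of dimension $g$, a symplectic basis identifies $H^*(A)$ with $\bigwedge H_g$ and the polarization with $\theta$.

Let $L_i$ be multiplication by $e_i\wedge f_i$.
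Let $\Lambda_i$ be the operator that deletes the factor $e_i\wedge f_i$ from a monomial containing it and kills the other monomials.
Then $L:=\sum L_i$ and $\Lambda:=\sum \Lambda_i$ are the usual Lefschetz operators.
They commute with $\Sp_{2g}(\bZ)$, and $\Lambda L-L\Lambda=g-j$ on $\bigwedge^jH_g$.
We set
\begin{equation}
\label{Tk}
T_k:=\frac{L^k}{k!}\frac{\Lambda^k}{k!}=\sum_{|I|=|J|=k}\ \prod_{i\in I}L_i\prod_{i\in J}\Lambda_i.
\end{equation}
\end{none}

\begin{df}
Let $\cE_g$ be the ring of graded endomorphisms of $\bigwedge H_g$ that commute with $\Sp_{2g}(\bZ)$.
Suppose $0\leq 2s\leq j\leq g$.
A \emph{monomial of type $(j,s)$} is a product of $s$ factors $e_i\wedge f_i$ and $j-2s$ factors $e_i$, all with distinct indices.
For $\varphi\in \cE_g$, we denote by
\[
d(\varphi;j,s)\in \bZ
\]
the coefficient of $m$ in $\varphi(m)$, where $m$ is a monomial of type $(j,s)$.
This does not depend on $m$ since permutations of the indices belong to $\Sp_{2g}(\bZ)$.
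We set $a_j(\varphi):=d(\varphi;j,0)$.
\end{df}

\begin{prop}
\label{basis}
Suppose $\varphi\in \cE_g$ and $0\leq j\leq g$.
There are unique integers $c_k$ such that $\varphi=\sum_{0\leq k\leq j/2} c_kT_k$ on $\bigwedge^jH_g$, and we have
\begin{equation}
\label{diagonal}
d(\varphi;j,s)=\sum_k\binom{s}{k}c_k.
\end{equation}
Moreover, $\varphi$ acts on the primitive classes of degree $j$ by $a_j(\varphi)=c_0$.
\end{prop}
\begin{proof}
Set $n:=g-j$, and let $V^i\subset \bigwedge^iH_g\otimes \bQ$ be the primitive part.
The summands of the Lefschetz decomposition
\[
\textstyle\bigwedge^jH_g\otimes \bQ=\bigoplus_{0\leq a\leq j/2}L^aV^{j-2a}
\]
are absolutely irreducible and pairwise nonisomorphic under $\Sp_{2g}$, in which $\Sp_{2g}(\bZ)$ is Zariski dense.
Hence $\varphi$ acts on each summand by a scalar.
By the commutation relation for $L$ and $\Lambda$, the operator $T_k$ acts on $L^aV^{j-2a}$ by
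\begin{equation}
\label{eigenvalue}
\binom{a}{k}\binom{n+a+k}{k}.
\end{equation}
This is zero for $a<k$ and nonzero for $a=k$.
Thus there are unique rational numbers $c_k$ with $\varphi=\sum c_kT_k$, and $\varphi$ acts on $V^j$ by $c_0$.

Let $m$ be a monomial of type $(j,s)$.
The term of \eqref{Tk} indexed by $(I,J)$ contributes to the coefficient of $m$ in $T_k(m)$ exactly when $I=J$ and $m$ contains $e_i\wedge f_i$ for all $i\in J$.
This gives \eqref{diagonal}.
Induction on $s$ in \eqref{diagonal} shows that every $c_s$ is an integer.
\end{proof}

\begin{prop}
\label{square}
Suppose $\varphi\in \cE_g$, $j\geq 4$, and $g-j\in \{0,1,4\}$.
Then
\[
d(\varphi^2;j,2)\equiv a_j(\varphi).
\]
\end{prop}
\begin{proof}
Set $n:=g-j$, and write $\varphi=\sum c_kT_k$ on $\bigwedge^jH_g$.
The operators $T_k$ are integral and commute with each other, so $\varphi^2\equiv \sum c_kT_k^2$.
Hence it suffices to show that $d(T_k^2;j,2)$ is even for $k\geq 1$.

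Since $\Lambda L=L\Lambda+n+2$ in degree $j-2$, we have $T_1^2=(n+2)T_1+4T_2$.
Thus $d(T_1^2;j,2)=2(n+2)+4$ by \eqref{diagonal}.
For every $k$, Proposition \ref{basis} and \eqref{eigenvalue} give
\[
T_k^2\in \binom{n+2k}{k}T_k+\sum_{l>k}\bZ T_l.
\]
It follows that $d(T_k^2;j,2)=0$ for $k\geq 3$ and that $d(T_2^2;j,2)=\binom{n+4}{2}$.
The last number is $6$, $10$, or $28$.
\end{proof}

\begin{df}
An element of $\cE_g$ defines an endomorphism of $H^*(A)$ for every principally polarized abelian variety $A$ of dimension $g$, independently of the symplectic basis.
Let $\cR_g\subset \cE_g$ be the set of elements that are algebraic on every such $A$.
It is a subring since correspondences can be composed up to rational equivalence.
\end{df}

\begin{prop}
\label{general}
Let $A$ be a very general principally polarized abelian variety of dimension $g$.
Then $\End(A)=\bZ$, and $\Gamma^*\in \cR_g$ for every correspondence $\Gamma$ on $A$.
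\end{prop}
\begin{proof}
The Hodge group of $A$ is the full symplectic group, see \cite[Chapter 17]{BL}.
Hence $\End(A)=\bZ$ and $\Gamma^*\in \cE_g$.

Let $\mathcal{A}\to \mathcal{M}$ be the universal family over the irreducible moduli space with symplectic level $3$ structure.
Every $\varphi\in \cE_g$ defines a locally constant family of classes on the fibers of $\mathcal{A}\times_{\mathcal{M}}\mathcal{A}$.
Consider the relative Hilbert scheme of pairs $(Z,Z')$ of subschemes of dimension at most $g$ in these fibers.
It has countably many connected components, and each is proper over $\mathcal{M}$.
The condition that the $g$-dimensional cycle $[Z]-[Z']$ has class $\varphi$ is open and closed.
Hence the locus in $\mathcal{M}$ where $\varphi$ is algebraic is a countable union of closed subvarieties.
If $\varphi\notin \cR_g$, then none of them is equal to $\mathcal{M}$.
Since $\cE_g$ is countable, a very general $A$ avoids these subvarieties for all $\varphi\notin \cR_g$.
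\end{proof}

\section{Fourier transforms and one-cycles}

Here we prove $a_1\equiv a_2$.
We rely on the following two results.

\begin{thm}[{\cite[Theorem 1.1]{EGFS}}]
\label{EGFS}
Let $(B,\theta)$ be a very general principally polarized abelian variety of dimension $h\geq 4$.
Then the class of every curve in $B$ is an even multiple of $\theta^{h-1}/(h-1)!$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{BGF}}]
\label{BGF}
Let $J$ be a product of Jacobians of smooth projective curves.
Then every Hodge class in $H_2(J,\bZ)$ is algebraic.
\end{thm}

\begin{none}
\label{divided}
Let $A$ be an abelian variety of dimension $g$.
A class $x\in H^*(A)$ of positive even degree is a sum of commuting integral classes of square zero.
Hence its divided powers
\[
\gamma_k(x):=x^k/k!
\]
are integral.
The topological $K^0$ of a torus is generated as a ring by line bundles, so $\ch(\zeta)$ is integral for every $\zeta\in K_0(A)$.
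The Chern classes of $\zeta$ are algebraic, and Newton's identities give
\begin{equation}
\label{newton}
c(\zeta)=\exp\Big(\sum_{m\geq 1}(-1)^{m-1}(m-1)!\,\ch_m(\zeta)\Big).
\end{equation}

We will use these facts on $A\times A^\vee$.
The class $P$ defines a perfect pairing $\langle-,-\rangle$ between $H^1(A)$ and $H^1(A^\vee)$ such that $P=\sum_{i=1}^{2g}x_i\times y_i$ for dual bases $(x_i)$ and $(y_i)$.
Expanding, we get
\begin{equation}
\label{perfect}
\int_{A\times A^\vee}\gamma_{2g-1}(P)\cup (x\times y)=\pm\langle x,y\rangle.
\end{equation}
Here and in the next lemma, the sign does not depend on $x$ and $y$.
\end{none}

\begin{lem}
\label{onecycle}
Let $A$ be an abelian variety, and let $z$ be a one-cycle on $A\times A^\vee$.
There exists $e_z\in \End(A)$ with the following properties.
\begin{enumerate}
\item[(1)] For $x\in H^1(A)$ and $y\in H^1(A^\vee)\simeq H_1(A,\bZ)$, we have
$\int_z x\times y=\pm \langle x,e_{z*}y\rangle$.
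\item[(2)] $e_z$ factors through a product of Jacobians.
\item[(3)] $e_{z*}\alpha$ is algebraic for every Hodge class $\alpha\in H_2(A,\bZ)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $z=\sum n_i(p_i,q_i)_*[C_i]$ with smooth projective curves $C_i$ and morphisms $p_i\colon C_i\to A$ and $q_i\colon C_i\to A^\vee$.
Let $J$ be the product of their Jacobians, and let $e_z$ be the composite
\[
A\simeq \Pic^0(A^\vee)\xrightarrow{(q_i^*)}J\xrightarrow{\sum n_ip_{i*}}A.
\]
Then (2) is clear, and (1) follows from Poincar\'e duality on the curves $C_i$.
The image of $\alpha$ in $H_2(J,\bZ)$ is algebraic by Theorem \ref{BGF}, which gives (3).
\end{proof}

\begin{prop}
\label{fourier}
Let $\Gamma$ be a correspondence on an abelian variety $A$, supported on $A\times Z$ for a closed subset $Z\subset A$.
There exists $\zeta\in K_0(A\times A^\vee)$ with the following properties.
\begin{enumerate}
\item[(1)] The component of $\ch(\zeta)$ of bidegree $(i,j)$ vanishes unless $1\leq j\leq i$ and $j\leq 2\dim Z$.
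\item[(2)] For $j\geq 1$, the component of bidegree $(j,j)$ is $(\Gamma^*\otimes \id)\gamma_j(P)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\Gamma=\sum n_l\iota_{l*}[W_l]$, where the morphisms $\iota_l\colon W_l\to A\times A$ are resolutions of the components of $\Gamma$.
Set
\[
\xi:=\sum n_l[R\iota_{l*}\cO_{W_l}]
\quad\text{and}\quad
\zeta':=\pr_{13*}(\pr_{12}^*\xi\otimes \pr_{23}^*\cP),
\]
where the projections are those of $A\times A\times A^\vee$.
Abelian varieties have trivial Todd classes.
Hence the Grothendieck--Riemann--Roch theorem gives $\ch(\xi)=\sum n_l\iota_{l*}\mathrm{td}(W_l)$.
The action of this class on $H^*(A)$ is a sum $\sum_{r\geq 0}\varphi_r$, where $\varphi_r$ raises degrees by $2r$ and $\varphi_0=\Gamma^*$.
Since $\pr_2\iota_l$ factors through $Z$, every $\varphi_r$ kills $H^j(A)$ for $j>2\dim Z$.
A second application of the same theorem gives
\[
\ch(\zeta')=\sum_{r,j\geq 0}(\varphi_r\otimes \id)\gamma_j(P),
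\]
and the term indexed by $(r,j)$ has bidegree $(j+2r,j)$.
We remove the terms with $j=0$ by setting $\zeta:=\zeta'-\pr_1^*(\zeta'|_{A\times 0})$.
\end{proof}

\begin{prop}
\label{parity}
Suppose $h\geq 4$ and $\varphi\in \cR_h$.
Then $a_1(\varphi)\equiv a_2(\varphi)$.
\end{prop}
\begin{proof}
After subtracting a multiple of the identity, we may assume $a_1(\varphi)=0$.
We need to show that $a:=a_2(\varphi)$ is even.
Let $(B,\theta)$ be a very general principally polarized abelian variety of dimension $h$.
Apply Proposition \ref{fourier} with $Z=B$ to a correspondence inducing $\varphi$.
We obtain $\zeta\in K_0(B\times B^\vee)$ such that
\[
\ch_0(\zeta)=\ch_1(\zeta)=0
\quad\text{and}\quad
\ch_2(\zeta)=(\varphi\otimes \id)\gamma_2(P)+w,
\]
where $w$ is an integral class of bidegree $(3,1)$.

By Proposition \ref{basis}, we have $\varphi=a+bL\Lambda$ on $H^2(B)$ for some integer $b$.
Hence
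\[
(\varphi\otimes \id)\gamma_2(P)=a\gamma_2(P)+b\,\theta\times \theta',
\]
where $\theta':=(\Lambda\otimes \id)\gamma_2(P)$ is an integral Hodge class in $H^2(B^\vee)$.
Choose line bundles $\cL$ on $B$ and $\cL'$ on $B^\vee$ with first Chern classes $\theta$ and $\theta'$.
Subtract $b([\cL]-1)\boxtimes([\cL']-1)$ from $\zeta$.
Then $\ch_0(\zeta)$ and $\ch_1(\zeta)$ are still zero, and
\[
\ch_2(\zeta)=a\gamma_2(P)+w.
\]

For $m\geq 3$, the $m$th term of the sum in \eqref{newton} is $2u$ for some integral class $u$.
Its exponential $\sum_k2^k\gamma_k(u)$ is congruent to $1$.
Thus
\[
c_{2h-2}(\zeta)\equiv \gamma_{h-1}(\ch_2(\zeta))=\sum_{k=0}^{h-1}a^k\gamma_k(\gamma_2(P))\gamma_{h-1-k}(w).
\]
Only the term with $k=h-1$ has bidegree $(2h-2,2h-2)$.
Let $z$ be a one-cycle with class $P\cup c_{2h-2}(\zeta)$.
The component of $[z]$ of bidegree $(2h-1,2h-1)$ is congruent to
\[
a^{h-1}P\cup \gamma_{h-1}(\gamma_2(P))=a^{h-1}\cdot 1\cdot 3\cdots (2h-1)\cdot \gamma_{2h-1}(P).
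\]
Since $\End(B)=\bZ$, the endomorphism $e_z$ in Lemma \ref{onecycle} is an integer.
Lemma \ref{onecycle}(1) and \eqref{perfect} give $e_z\equiv a$.
By Lemma \ref{onecycle}(3), the class $e_z^2\,\theta^{h-1}/(h-1)!$ is algebraic.
Hence $e_z$ is even by Theorem \ref{EGFS}, and so is $a$.
\end{proof}

\section{Splitting off elliptic curves}

In this section, we derive congruences in all degrees from Proposition \ref{parity}.

\begin{df}
Every element of $\bigwedge H_g$ can be written uniquely as $\sum_u x_u\wedge u$, where $x_u\in \bigwedge H_{g-1}$ and $u$ runs over $1$, $e_g$, $f_g$, and $e_g\wedge f_g$.
For $\varphi\in \cE_g$ and such a $u$, we define $\sigma_u\varphi\in \cE_{g-1}$ by
\[
(\sigma_u\varphi)(x):=\varphi(x\wedge u)_u.
\]
\end{df}

\begin{prop}
\label{shift}
Suppose $g\geq 2$ and $\varphi\in \cR_g$.
Then $\sigma_{e_g}\varphi$ and $\sigma_{e_g\wedge f_g}\varphi$ belong to $\cR_{g-1}$.
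\end{prop}
\begin{proof}
Let $B$ be any principally polarized abelian variety of dimension $g-1$.
Let $E$ be the elliptic curve with an automorphism $\omega$ of order $3$ fixing the origin.
By the definition of $\cR_g$, the class $[\varphi]$ is algebraic on $(B\times E)^2\simeq B^2\times E^2$.

Let $\pi_i$ be the projector of $H^*(E)$ onto $H^i(E)$.
The projectors $\pi_0$ and $\pi_2$ are given by the two axes of $E^2$, so $\pi_0$, $\pi_1$, and $\pi_2$ are algebraic.
The K\"unneth component of $[\varphi]$ in $H^{2g-2}(B^2)\otimes H^2(E^2)$ is the part of $\varphi$ that preserves the degree in $H^*(E)$.
Since $\varphi$ commutes with the action of $\mathrm{SL}_2(\bZ)$ on $e_g$ and $f_g$, this component is
\[
[\sigma_1\varphi]\times [\pi_0]+[\sigma_{e_g}\varphi]\times [\pi_1]+[\sigma_{e_g\wedge f_g}\varphi]\times [\pi_2].
\]

Let $\psi$ be an algebraic graded endomorphism of $H^*(E)$, and let $t_i$ be its trace on $H^i(E)$.
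Restrict the class of $(\id\otimes \psi)\varphi$ to $B^2\times \Delta_E$ and push it forward to $B^2$.
Only the component in $H^{2g-2}(B^2)\otimes H^2(E^2)$ contributes.
By the Lefschetz trace formula, we deduce that
\[
t_0\,\sigma_1\varphi-t_1\,\sigma_{e_g}\varphi+t_2\,\sigma_{e_g\wedge f_g}\varphi
\]
is algebraic on $B$.
We have $(t_0,t_1,t_2)=(0,-1,0)$ for $\psi=\omega^*\pi_1$, and $(t_0,t_1,t_2)=(0,0,1)$ for $\psi=\pi_2$.
\end{proof}

\begin{prop}
\label{chain}
Suppose $\varphi\in \cR_g$ and $s\in \{0,2\}$.
Then the parity of $d(\varphi;j,s)$ is independent of $j$ in the range
\[
2s+1\leq j\leq g+s-2.
\]
\end{prop}
\begin{proof}
Suppose that $j$ and $j+1$ are both in the range.
Set $t:=j-2s-1$ and $h:=g-s-t$.
Then $t\geq 0$ and $h=g+s+1-j\geq 4$.
Apply the second operation in Proposition \ref{shift} to $\varphi$ $s$ times, and then the first operation $t$ times.
This gives an element $\psi\in \cR_h$.
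By construction, there is a monomial $m$ of type $(2s+t,s)$ with indices $h+1,\ldots,g$ such that $\psi(x)$ is the coefficient of $m$ in $\varphi(x\wedge m)$ for all $x\in \bigwedge H_h$.
Taking $x=e_1$ and $x=e_1\wedge e_2$, we get
\[
a_1(\psi)=d(\varphi;j,s)
\quad\text{and}\quad
a_2(\psi)=d(\varphi;j+1,s).
\]
These are congruent by Proposition \ref{parity}.
\end{proof}

\begin{thm}
\label{congruence}
Suppose $g\geq 4$ and $\varphi\in \cR_g$.
Then $a_j(\varphi)\equiv a_1(\varphi)$ for $1\leq j\leq g-2$.
If $g\geq 9$, then the same holds for $1\leq j\leq g$.
\end{thm}
\begin{proof}
The first assertion is Proposition \ref{chain} for $s=0$.
Suppose $g\geq 9$.
Then $g-4$, $g-1$, and $g$ lie in the range of Proposition \ref{chain} for $s=2$.
Since $\varphi^2\in \cR_g$, we have
\[
d(\varphi^2;g-4,2)\equiv d(\varphi^2;g-1,2)\equiv d(\varphi^2;g,2).
\]
By Proposition \ref{square}, this says $a_{g-4}(\varphi)\equiv a_{g-1}(\varphi)\equiv a_g(\varphi)$.
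The first assertion gives $a_{g-4}(\varphi)\equiv a_1(\varphi)$.
\end{proof}

\section{Universal zero-cycles}

\begin{df}
\label{delta}
Let $\Gamma$ be a correspondence on an abelian variety $A$.
For a general point $a\in A$, the fiber $\Gamma_a$ is a zero-cycle on $A$.
Its sum defines a rational map, and hence a morphism
\[
s_\Gamma\colon A\to A.
\]
Let $\delta(A)$ be the least dimension of a closed subset $Z\subset A$ such that $s_\Gamma=\id$ for some $\Gamma$ supported on $A\times Z$.
Passing to the generic fiber of $\pr_1$ shows that this agrees with the definition in the introduction.
It is enough to ask that $s_\Gamma$ be a translation, since we can add a cycle $A\times \{a\}$ to $\Gamma$.
\end{df}

\begin{rmk}
If $Z$ is a curve and $s_\Gamma=\id$, then $a\mapsto \Gamma_a$ exhibits $A$ as a direct factor of the product of the Jacobians of the normalized components of $Z$.
Conversely, such a direct factor has $\delta\leq 1$ by Jacobi inversion.
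In particular, $\delta(A)=1$ if $A$ is principally polarized of dimension $1$, $2$, or $3$.
\end{rmk}

\begin{lem}
\label{forms}
Let $\Gamma$ be a correspondence on an abelian variety $A$, supported on $A\times Z$.
Then $\Gamma^*=s_\Gamma^*$ on $H^1(A)$, and $\Gamma^*=0$ on $H^0(A,\Omega^j_A)$ for $j>\dim Z$.
\end{lem}
\begin{proof}
The components of $\Gamma$ that do not dominate the first factor act by zero on holomorphic forms.
The others act by pullback followed by trace.
Near a general point of $A$, the cycle $\Gamma$ is a sum, with multiplicities $n_i$, of the graphs of holomorphic maps $u_i$ with values in $Z$.
There we have $\Gamma^*\alpha=\sum n_iu_i^*\alpha$ for every holomorphic $j$-form $\alpha$.
This vanishes if $j>\dim Z$.
If $j=1$, then it is equal to $(\sum n_iu_i)^*\alpha=s_\Gamma^*\alpha$ since $\alpha$ is translation invariant.
Holomorphic one-forms and their conjugates span $H^1(A)\otimes \bC$, so the lemma follows.
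\end{proof}

\begin{thm}
\label{main}
Let $A$ be a very general principally polarized abelian variety of dimension $g\geq 4$.
Let $\Gamma$ be a correspondence supported on $A\times Z$ such that $s_\Gamma$ is multiplication by an odd integer up to translation.
Then $\dim Z\geq g-2$, and $Z=A$ if $g\geq 9$.
In particular, $\delta(A)\geq g-2$, and $\delta(A)=g$ if $g\geq 9$.
\end{thm}
\begin{proof}
We have $\Gamma^*\in \cR_g$ by Proposition \ref{general}.
Holomorphic forms are primitive.
Hence Proposition \ref{basis} and Lemma \ref{forms} show that $a_1(\Gamma^*)$ is odd and that $a_j(\Gamma^*)=0$ for $\dim Z<j\leq g$.
Now apply Theorem \ref{congruence}.
\end{proof}

\begin{none}
\label{bound}
Let $X$ be a connected smooth projective variety, and choose an Albanese morphism $f\colon X\to A:=\Alb(X)$.
A \emph{universal zero-cycle} on $X$ is a class $\Gamma\in \CH^{\dim X}(A\times X)$ such that the sum of $f_*(\Gamma_a-\Gamma_0)$ is $a$ for every $a\in A$.
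Represent it by a cycle, and push this cycle forward by $\id\times f$.
We get a correspondence $\Gamma'$ supported on $A\times f(X)$ such that $s_{\Gamma'}$ is a translation.
Thus if $X$ has a universal zero-cycle, then
\begin{equation}
\label{image}
\delta(A)\leq \dim f(X).
\end{equation}
\end{none}

\begin{cor}
\label{universal}
Let $A$ be a very general principally polarized abelian variety of dimension $g\geq 9$, and let $X$ be a connected smooth projective variety with $\Alb(X)\simeq A$.
If the Albanese morphism of $X$ is not surjective, then $X$ has no universal zero-cycle.
This applies to every smooth complete intersection $X\subsetneq A$ of ample divisors with $\dim X\geq 2$.
\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{main} and \eqref{image}.
For the complete intersections, the Lefschetz theorem shows that $X\to A$ is an Albanese morphism.
\end{proof}

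For an arbitrary abelian variety, Proposition \ref{fourier} gives the following.

\begin{thm}
\label{largeprimes}
Let $A$ be an abelian variety with $\delta(A)\leq n$, where $n\geq 1$.
For example, $A$ may be the Albanese variety of an $n$-dimensional smooth projective variety with a universal zero-cycle.
Then there exists an integer $m\geq 1$, whose prime factors are at most $2n$, such that $m\cdot \id_A$ factors through a product of Jacobians and $m^2\alpha$ is algebraic for every Hodge class $\alpha\in H_2(A,\bZ)$.
\end{thm}
\begin{proof}
We may assume $g:=\dim A\geq 1$.
Choose $\Gamma$ and $Z$ as in Definition \ref{delta}, and let $\zeta$ be the class in Proposition \ref{fourier}.
By Lemma \ref{forms}, the component of $\ch(\zeta)$ of bidegree $(1,1)$ is $P$.
The determinant of the matrix $(k^j)_{1\leq j,k\leq 2n}$ is
\[
N:=(2n)!\prod_{1\leq k<l\leq 2n}(l-k).
\]
Hence there are integers $r_1,\ldots,r_{2n}$ such that $\sum r_kk=N$ and $\sum r_kk^j=0$ for $2\leq j\leq 2n$.
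Set $\zeta':=\sum r_k(\id\times [k])^*\zeta$.
Then $\ch_1(\zeta')=NP$, and all other components of $\ch(\zeta')$ have bidegree $(i,1)$ with $i\geq 3$.
By \eqref{newton}, the component of $c_{2g-1}(\zeta')$ of bidegree $(2g-1,2g-1)$ is $N^{2g-1}\gamma_{2g-1}(P)$.
For a one-cycle $z$ with class $c_{2g-1}(\zeta')$, we obtain $e_z=\pm N^{2g-1}$ from \eqref{perfect}.
Lemma \ref{onecycle} shows that $m:=N^{2g-1}$ has the required properties.
\end{proof}

\section{The dimension filtration}

\begin{none}
Let $\DMeff$ be Voevodsky's triangulated category of effective Nisnevich motives over $\bC$, with integral coefficients and arbitrary sums.
The motives $M(X)$ of smooth varieties are compact.
For smooth projective $X$ and connected smooth projective $Y$, we have
\begin{equation}
\label{chow}
\Hom(M(Y),M(X)[i])\simeq
\begin{cases}
\CH_{\dim Y}(Y\times X)&\text{if }i=0,\\
0&\text{if }i>0
\end{cases}
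\end{equation}
by \cite[Corollary 4.2.6]{Voe}, compatibly with composition of correspondences.

Let $d_{\leq n}\DMeff$ be the smallest triangulated subcategory that is closed under sums and contains $M(X)$ for all smooth $X$ of dimension at most $n$.
Smooth projective $X$ suffice to generate it.
This follows from resolution of singularities and the Gysin triangle, since $M(Z)(c)[2c]$ is a summand of $M(Z\times \bP^c)$.
\end{none}

The next lemma is the usual cell attachment argument from Bondarko's theory of weight structures \cite{Bon}.

\begin{lem}
\label{cells}
Suppose that $N\in d_{\leq n}\DMeff$ satisfies $\Hom(M(X),N[i])=0$ for all smooth projective $X$ and $i>0$.
If $Y$ is smooth and projective, then every morphism $M(Y)\to N$ factors through $M(X)$ for some smooth projective $X$, possibly disconnected, of dimension at most $n$.
\end{lem}
\begin{proof}
Let $X$ run over the isomorphism classes of smooth projective varieties of dimension at most $n$.
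Set $C_{-1}:=N$.
For $r\geq 0$, choose a distinguished triangle
\[
Q_r\to C_{r-1}\to C_r\to Q_r[1],
\]
where $Q_r$ is the sum of one copy of $M(X)[r]$ for each morphism $M(X)[r]\to C_{r-1}$.
By \eqref{chow} and induction on $r$, we have $\Hom(M(X)[i],C_r)=0$ for $i\leq r$.
The case $r=-1$ is our assumption.
Hence the homotopy colimit of the $C_r$ receives no nonzero morphism from any $M(X)[i]$.
It lies in $d_{\leq n}\DMeff$, so it is zero.

By compactness, a morphism $M(Y)\to N$ becomes zero in some $C_r$.
For $r\geq 1$, we have $\Hom(M(Y),Q_r)=0$ by \eqref{chow}, so
\[
\Hom(M(Y),C_{r-1})\to \Hom(M(Y),C_r)
\]
is injective.
Thus the morphism is already zero in $C_0$.
It therefore factors through $Q_0$, and through a finite subsum of $Q_0$ by compactness.
\end{proof}

An abelian variety $A$ represents a homotopy invariant Nisnevich sheaf with transfers \cite{SS}, which we regard as an object of $\DMeff$.

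\begin{thm}
\label{motivic}
Let $A$ be a very general principally polarized abelian variety of dimension $g\geq 9$.
\begin{enumerate}
\item[(1)] The sheaf $A$ does not belong to $d_{\leq g-1}\DMeff$.
\item[(2)] There exist smooth projective surfaces $S$ with $\Pic^0(S)\simeq A$, and for every such surface
\[
\uHom(\bZ(1),M(S))\notin d_{\leq g-1}\DMeff.
\]
\end{enumerate}
\end{thm}
\begin{proof}
(1) For smooth $X$, we have $\Hom(M(X),A[i])\simeq H^i_{Zar}(X,A)$ by \cite[Propositions 13.9, 14.16]{MVW}.
Rational maps from $X$ to $A$ extend to morphisms, so $A$ is flasque on $X$, and this group vanishes for $i>0$.
Suppose $A\in d_{\leq g-1}\DMeff$.
By Lemma \ref{cells}, the morphism $M(A)\to A$ given by $\id_A$ factors as
\[
M(A)\xrightarrow{\Gamma}M(X)\xrightarrow{f}A,
\]
where $X$ is smooth and projective of dimension less than $g$, $\Gamma$ is a cycle on $A\times X$, and $f\colon X\to A$ is a morphism.
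Evaluating at a general point $a\in A$, we see that the sum of $f_*\Gamma_a$ is $a$.
Hence $(\id\times f)_*\Gamma$ shows $\delta(A)<g$, contrary to Theorem \ref{main}.

(2) By the Lefschetz theorem, a smooth surface cut out by very ample divisors in $A^\vee$ has Picard variety $A$.
Let $S$ be any smooth projective surface with $\Pic^0(S)\simeq A$, and set $N:=\uHom(\bZ(1)[2],M(S))$.
Duality for $S$ and cancellation \cite[Theorems 4.3.1, 4.3.2]{Voe} give isomorphisms
\[
\Hom(M(X),N[i])\simeq \Hom(M(X\times S),\bZ(1)[2+i])
\]
that are natural in $M(X)$.
This group is $\Pic(X\times S)$ for $i=0$, and it vanishes for $i>0$ by \cite[Corollary 4.2]{MVW}.

Suppose $N\in d_{\leq g-1}\DMeff$.
A Poincar\'e bundle on $A\times S$ defines a morphism $M(A)\to N$.
By Lemma \ref{cells}, it factors as
\[
M(A)\xrightarrow{\Gamma}M(X)\xrightarrow{\cL}N,
\]
where $X$ and $\Gamma$ are as in (1), and $\cL$ is a line bundle on $X\times S$.
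For general $a\in A$ with $\Gamma_a=\sum n_k[y_k]$, we thus have
\[
a=\sum n_k[\cL_{y_k}]\quad \text{in }\Pic(S).
\]
Choose a point $x_i$ on each connected component $X_i$ of $X$, and define $f\colon X\to A$ by $f(x):=[\cL_x]-[\cL_{x_i}]$ for $x\in X_i$.
The degree of $\Gamma_a$ on $X_i$ does not depend on $a$.
Hence the sum of $f_*\Gamma_a$ differs from $a$ by a constant.
Again $\delta(A)<g$, contrary to Theorem \ref{main}.
\end{proof}

\end{document}
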